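\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\cat}{\operatorname{CAT}}

\begin{document}

\title[A counting proof of RAAG rigidity]{A counting proof of rigidity for atomic right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina, Kleiner and Sageev proved that a quasi-isometry between atomic
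right-angled Artin groups is uniformly close to a unique bijection
preserving standard geodesics and standard flats. We give a short
elementary proof. The structure theory of quasiflats, on which the earlier
proofs rest, is replaced by a pigeonhole argument with hyperplanes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The \emph{right-angled Artin group (RAAG)} $G=G(\Ga)$ of a finite
simplicial graph $\Ga$ is generated by the vertices of $\Ga$, subject to
the relations that adjacent vertices commute. Its Cayley graph is the
$1$-skeleton of a $\cat(0)$ cube complex $K=K(\Ga)$, the universal cover of
the Salvetti complex; see \cite{charney}.

This paper concerns the rigidity theorem of Bestvina, Kleiner and Sageev
for quasi-isometries between atomic RAAGs. All the approaches to it that we
know begin with a structure theorem for quasiflats or for their
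ultralimits.

\smallskip
$\bullet$ The original proof \cite{bks} starts from the theorem that a
quasiflat is close to a finite union of quarter-planes \cite{bksquasiflats}.
A complex of quarter-planes is used to show that flats, maximal products
and standard flats are coarsely preserved. Vertices are then recovered by
means of disk diagrams and small cancellation theory.

$\bullet$ Huang \cite{huang} extended the theorem to RAAGs with finite
outer automorphism group, and recovered vertices by a much shorter argument
with hyperplanes. For the preservation of standard flats he relies on his
theorem on top-dimensional quasiflats \cite{huangquasiflats}. A more
general quasiflats theorem is proved in \cite{bhs}.

$\bullet$ Bader, Bensaid and Petyt \cite{bbpflats,bbp} recently showed
that, under branching hypotheses, even quasi-isometric embeddings into a
RAAG of the same dimension with no $4$-cycles coarsely preserve standard
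geodesics. They work in asymptotic cones, using Bowditch's description of
bilipschitz flats in median spaces \cite{bowditch}.

\smallskip
The proof below uses no information about quasiflats and no limiting
argument.

\subsection{Statement of results}

For a vertex $a\in\Ga$, let $\Lk(a)$ be its set of neighbors and let
$\St(a)=\Lk(a)\cup\{a\}$.

\begin{definition}
The graph $\Ga$ is \emph{atomic} if it is connected, all valences are at
least $2$, all cycles have length at least $5$, and no closed star
separates it; that is, for each $a$ the vertices outside $\St(a)$ span a
connected subgraph.
\end{definition}

Throughout, $\Ga$ and $\Ga'$ are atomic, so $K$ and $K'=K(\Ga')$ are square
complexes. Their vertex sets $V$ and $V'$ are identified with the groups. A
\emph{standard geodesic} is the line spanned by a coset $x\langle a\rangle$
with $a\in\Ga$. A \emph{standard flat} is the plane spanned by a coset
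$x\langle a,b\rangle$ with $a,b$ adjacent.

\begin{theorem}[{\cite[Theorem 1.6]{bks}}]\label{thmmain}
For every $(L,A)$-quasi-isometry $\phi:K\to K'$ there is a bijection
$\psi:V\to V'$ such that:
\begin{enumerate}[(1)]
\item $d(\phi(x),\psi(x))<D$ for all $x\in V$, where $D$ depends only on
$L$ and $A$;
\item $\psi$ and $\psi^{-1}$ carry the vertex set of each standard flat
onto the vertex set of a standard flat;
\item the same holds for standard geodesics.
\end{enumerate}
Moreover, $\psi$ is the only map $V\to V'$ at finite distance from $\phi$
which sends every pair of vertices on a standard geodesic to a pair of
vertices on a standard geodesic.
\end{theorem}

\begin{corollary}\label{coriso}
If $G(\Ga)$ and $G(\Ga')$ are quasi-isometric, then $\Ga\cong\Ga'$.
\end{corollary}

The theorem is also formulated in \cite{bks} in terms of the \emph{flat
space} $\F$, a square complex recording the inclusions among vertices,
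standard geodesics and standard flats of $K$ (see Section~\ref{secF}).

\begin{theorem}[{\cite[Theorems 1.13 and 8.10]{bks}}]\label{thmF}
For every $(L,A)$-quasi-isometry $\phi:K\to K'$ there is a unique isometry
$\phi_*:\F\to\F'$ taking each standard flat $F$ to a standard flat at
finite Hausdorff distance from $\phi(F)$. This distance is bounded in terms
of $L$ and $A$, and $\phi_*$ preserves the three kinds of vertices of $\F$.
\end{theorem}

The theorem on arbitrary flats in $2$-dimensional RAAGs
\cite[Theorem 1.1]{bks} is neither used nor reproved here.

\subsection{Discussion of the proofs}

We work with \emph{parallel sets}, the cosets of the subgroups
$\langle\St(a)\rangle$. Each is the product of a line and a tree, and each
hyperplane is orthogonal to the line factor of exactly one of them.

\emph{Step 1. Parallel sets are coarsely preserved.}
A segment of length $r^2$ in the line direction of a parallel set has $2^r$
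parallel copies within distance $r$. The images of these copies are
essentially disjoint paths, and they cross nearly the same hyperplanes.
Suppose two hyperplanes crossed by most of the paths belonged to different
parallel sets. Since $\Ga'$ has no short cycles, a third of the paths would
then have to pass through a set of $e^{O(\log^2 r)}$ vertices, and there is
not enough room. So all such hyperplanes belong to one parallel set. That
set does not change when the segment is moved by one step.

\emph{Step 2. Vertices are preserved.}
Since stars do not separate, no hyperplane separates two of the parallel
sets that correspond to those through a vertex $x$. By Helly's property
they have a common vertex, which is $\psi(x)$.

The new part is the proof of Step 1. The idea of playing exponentially many
disjoint paths against logarithmic detours in a hyperbolic space comes from
Hume and Sisto \cite{humesisto}. Genevois \cite{genevois} applied it to
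hyperbolic cone-offs with polynomially growing fibers, and showed in
particular that a product of two nonabelian free groups does not embed
quasi-isometrically in a RAAG with no induced $4$-cycle. His argument is
the closest one to ours that we know. In those papers the count rules out
an embedding. Here the embedding exists, and we locate its image by
applying the count to a bottleneck created by two hyperplanes. Step 2 is
Huang's argument \cite[Section 4.2]{huang}, specialized to atomic graphs
and proved in full below.

Apart from the textbook facts listed in Section~\ref{secprelim}, we quote
only two things. To make $D$ independent of the graphs, we use that a
continuous quasi-isometry of the plane is onto. For the uniqueness in
Theorem~\ref{thmF}, we use that $\F$ is $\cat(0)$.

\subsection{Organization of the paper}

Section~\ref{secprelim} fixes notation. Section~\ref{secbottle} proves two
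lemmas on bottlenecks, which are used in Section~\ref{secparallel} to carry
out Step 1. Section~\ref{secrigid} contains Step 2 and the proofs of
Theorem~\ref{thmmain} and Corollary~\ref{coriso}. Theorem~\ref{thmF} is
deduced in Section~\ref{secF}.

\section{Preliminaries}\label{secprelim}

\subsection{Parallel sets}

From now on $d$ denotes the word metric on $V$, which lies between the
$\cat(0)$ metric and twice that metric. We write $N_R$ for closed
$R$-neighborhoods and $|\Ga|$ for the number of vertices of $\Ga$. Standard
geodesics and flats are usually identified with their vertex sets.

A set $S$ of vertices of $\Ga$ generates a subgroup $G_S$, which is the
RAAG on the subgraph spanned by $S$, and $G_S\cap G_T=G_{S\cap T}$. The
\emph{parallel set of type $a$} through $x\in V$ is
$$
P_a(x)=xG_{\St(a)},\qquad\text{where}\quad
G_{\St(a)}=\langle a\rangle\times G_{\Lk(a)}.
$$
The group $G_{\Lk(a)}$ is free of rank at least $2$.

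As $\Ga$ has no cycles of length $3$ or $4$, for $a\ne b$ the set
$\St(a)\cap\St(b)$ equals $\{a,b\}$ if $a,b$ are adjacent, and has at most
one element otherwise. In particular the type of a parallel set is well
defined. Two distinct parallel sets that meet have distinct types. They
meet in a standard flat if the types are adjacent, and in a standard
geodesic or a single vertex if not. In the first case we call the parallel
sets \emph{adjacent}. (This relation defines the extension graph of
\cite{kimkoberda}.)

Every standard flat is the intersection of two parallel sets. So is every
standard geodesic, since
\begin{equation}\label{eqline}
x\langle a\rangle=P_b(x)\cap P_c(x)\qquad\text{for distinct }b,c\in\Lk(a).
\end{equation}
Finally, no vertex of $\Ga$ is adjacent to all the others, so
\begin{equation}\label{eqpoint}
\bigcap_{a\in\Ga}P_a(x)=\{x\}.
\end{equation}

\subsection{Hyperplanes and convexity}

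Let $\W(x,y)$ be the set of hyperplanes separating $x$ from $y$. The
\emph{interval} $I(x,y)$ is the set of vertices on shortest edge paths from
$x$ to $y$. A set of vertices is \emph{convex} if it contains the interval
between any two of its points. We use the following standard facts
\cite{sageev,chepoi,haglund}.

\begin{enumerate}[(H1)]
\item An edge path is shortest iff it crosses no hyperplane twice. Thus
$d(x,y)=|\W(x,y)|$, and $p\in I(x,y)$ iff no hyperplane separates $p$ from
both $x$ and $y$. Any three vertices have a \emph{median}, a vertex lying
in their three pairwise intervals.
\item Intervals and cosets $xG_S$ are convex. Finitely many pairwise
intersecting convex sets have a common vertex (\emph{Helly's property}). A
hyperplane crossed by a shortest path between two disjoint convex sets
separates those sets.
\item If $W$ is the hyperplane dual to the edge $(x,xa)$, then the edges
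dual to $W$ are the edges $(xg,xga)$ with $g\in G_{\Lk(a)}$. We call $a$
the \emph{label} of $W$ and put $P(W)=P_a(x)$. If two hyperplanes
\emph{cross}, meaning that all four intersections of their half-spaces are
nonempty, then their labels are adjacent.
\end{enumerate}

A hyperplane separating $x$ from $y$ but not $x'$ from $y'$ belongs to
$\W(x,x')$ or to $\W(y,y')$. Hence
\begin{equation}\label{eqstable}
|\W(x,y)\setminus\W(x',y')|\le d(x,x')+d(y,y').
\end{equation}

We say that $W$ \emph{cuts} a set if it separates two of its vertices. A
convex set cut by $W$ contains an edge dual to $W$, and so meets $P(W)$. In
particular, a standard geodesic or flat cut by $W$ is contained in $P(W)$.

\begin{lemma}\label{lemcut}
A hyperplane $W$ cuts a parallel set $Q$ iff $Q$ is equal or adjacent to
$P(W)$.
\end{lemma}

\begin{proof}
Let $a$ be the label of $W$ and $b$ the type of $Q$. If $Q$ contains an
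edge dual to $W$, then $Q$ meets $P(W)$ and $a\in\St(b)$. Conversely, if
$x\in Q\cap P(W)$ and $a\in\St(b)$, then $Q$ contains $x\langle a\rangle$,
which $W$ cuts by (H3).
\end{proof}

\section{Bottlenecks}\label{secbottle}

The first lemma gives a bottleneck for intervals, and the second transfers
it to arbitrary short paths.

\begin{lemma}\label{lembottle}
For distinct parallel sets $P,Q$ there is a set $B=B(P,Q)$ such that:
\begin{enumerate}[(1)]
\item $B$ is a standard flat if $P,Q$ are adjacent, and is a standard
geodesic or a vertex otherwise;
\item every convex set that meets both $P$ and $Q$ meets $B$;
\item $N_R(P)\cap N_R(Q)\subset N_{2R}(B)$ for all $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ meets $Q$, take $B=P\cap Q$; then (2) is Helly's property.
Otherwise let $W$ be dual to the first edge of a shortest path from $P$ to
$Q$. Then $P(W)$ meets $P$, and we take $B=P\cap P(W)$. By (H2), $W$
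separates $P$ from $Q$. In particular it does not cut $P$, so $P(W)$ is
neither equal nor adjacent to $P$. This gives (1). A convex set meeting $P$
and $Q$ is cut by $W$, so it meets $P(W)$, and Helly's property gives (2).

For (3), let $z$ be within $R$ of $p\in P$ and of $q\in Q$. By (2) the
interval $I(p,q)$ contains a point of $B$, and this point is within $R$ of
$p$ or of $q$.
\end{proof}

The next lemma is the familiar bisection argument for exponential
divergence \cite[III.H.1.6]{bh}. It reflects the hyperbolicity of flat
space observed in \cite{bks}, but it is quicker to prove it directly.

\begin{lemma}\label{lemlog}
Let $\gamma$ be an edge path of length at most $2^k$ from $x$ to $y$, and
let $p\in I(x,y)$. Then some vertex of $\gamma$ has the form
$$
p\,a_1^{n_1}\cdots a_k^{n_k},\qquad a_i\in\Ga,\quad |n_i|\le 2^k.
$$
\end{lemma}

\begin{proof}
If $k=0$ then $p\in\{x,y\}$. Let $k\geq1$, and divide $\gamma$ at a vertex
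$z$ into two paths of length at most $2^{k-1}$. Let $p_1$ be the median of
$p,x,z$, and let $p_2$ be the median of $p,y,z$.

A hyperplane in $\W(p,p_1)$ separates $p$ from $x$ and from $z$. Since
$p\in I(x,y)$, it separates $\{p,y\}$ from $\{x,z\}$. Likewise a hyperplane
in $\W(p,p_2)$ separates $\{p,x\}$ from $\{y,z\}$. So every hyperplane of
the first family crosses every hyperplane of the second. If each family
carried two different labels, then $\Ga$ would contain a $4$-cycle by (H3).

By symmetry we may therefore assume that $\W(p,p_1)$ carries at most one
label. Then $p_1=pa_1^{n_1}$ with $|n_1|\le d(p,x)\le2^k$. As
$p_1\in I(x,z)$, we finish by induction, applied to $p_1$ and the part of
$\gamma$ from $x$ to $z$.
\end{proof}

\section{Preservation of parallel sets}\label{secparallel}

Fix an $(L,A)$-quasi-isometry $K\to K'$. Moving the image of each vertex to
a nearest vertex, we obtain a map $\phi:V\to V'$. There is an integer
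$\la=\la(L,A)\ge1$ such that
\begin{equation}\label{eqqi}
\la^{-1}d(x,y)-\la\le d(\phi(x),\phi(y))\le\la\,d(x,y)
\qquad(x,y\in V).
\end{equation}
(The upper bound needs no additive term because $d$ takes integer values.)
Fix also a quasi-inverse $\bar\phi:V'\to V$; we may assume that it
satisfies the same inequalities.

\begin{proposition}\label{propkey}
There is $R=R(\la,|\Ga'|)$ such that for every parallel set $P\subset V$
there is a parallel set $P^*\subset V'$ with $\phi(P)\subset N_R(P^*)$.
\end{proposition}

\begin{proof}
Let $a$ be the type of $P$, and let $b,c$ be distinct neighbors of $a$. Let
$r$ be a large integer, to be chosen in terms of $\la$ and $|\Ga'|$, and
put $n=r^2$. For $x\in P$ define
$$
\W_x=\W(\phi(x),\phi(xa^n)),\qquad I_x=I(\phi(x),\phi(xa^n)).
$$
For $x,y\in P$ we have $d(xa^n,ya^n)=d(x,y)$. So \eqref{eqqi} and
\eqref{eqstable} give
\begin{equation}\label{eqW}
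|\W_x|\ge r^2/\la-\la,\qquad |\W_x\setminus\W_y|\le2\la\,d(x,y).
\end{equation}

\smallskip
\emph{Step 1. Persistent hyperplanes.}
Fix $x\in P$. Let $T\subset P$ consist of the $2^r$ vertices $xw$, where
$w$ is a positive word of length $r$ in $b$ and $c$. Call $W\in\W_x$
\emph{persistent for $x$} if $W\in\W_t$ for at least two thirds of the
$t\in T$. By \eqref{eqW}, at most $2\la r|T|$ pairs $(W,t)$ satisfy
$W\in\W_x\setminus\W_t$. A hyperplane of $\W_x$ that is not persistent
occurs in more than $|T|/3$ of these pairs. Hence all but at most $6\la r$
members of $\W_x$ are persistent for $x$.

\smallskip
\emph{Step 2. All hyperplanes $W$ persistent for $x$ have the same $P(W)$.}
Suppose that $W_1,W_2$ are persistent and $P(W_1)\ne P(W_2)$. Let
$B=B(P(W_1),P(W_2))$, and let $T_0$ be the set of $t\in T$ with
$W_1,W_2\in\W_t$. Then $|T_0|\ge2^r/3$.

For $t\in T_0$ the interval $I_t$ is cut by $W_1$ and $W_2$, so it meets
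$P(W_1)$ and $P(W_2)$. By Lemma~\ref{lembottle} it contains a vertex
$p_t\in B$. We have $d(p_t,\phi(x))\le\la n+\la r\le2\la r^2$, and $B$ is
isometric to a subset of $\Z^2$. So $p_t$ takes at most $(4\la r^2+1)^2$
values.

Join the points $\phi(t),\phi(ta),\dots,\phi(ta^n)$ consecutively by
shortest paths. The resulting path $\gamma_t$ has length at most
$\la r^2\le2^k$, where $k=\lceil\log_2(\la r^2)\rceil$.
Lemma~\ref{lemlog}, applied in $K'$ to $\gamma_t$ and $p_t$, gives a vertex
$q_t\in\gamma_t$. For each value of $p_t$ there are at most
$\bigl(|\Ga'|(2^{k+1}+1)\bigr)^k$ possibilities for $q_t$.

On the other hand, suppose $q_s=q_t$. Then
$d(\phi(sa^i),\phi(ta^j))\le2\la$ for some $i,j$, and so
$$
d(s,t)\le d(sa^i,ta^j)\le3\la^2.
$$
The words defining $s$ and $t$ thus agree outside their last $3\la^2$
letters. So the map $t\mapsto q_t$ is at most $2^{3\la^2}$-to-one.
Altogether,
$$
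\frac{2^r}{3}\;\le\;2^{3\la^2}\,(4\la r^2+1)^2\,
\bigl(|\Ga'|(2^{k+1}+1)\bigr)^k .
$$
The logarithm of the right side is $O(\log^2r)$, with a constant depending
only on $\la$ and $|\Ga'|$. We choose $r$ so large that this inequality
fails, which proves the claim, and so large that
$r^2/\la-3\la>12\la r$.

\smallskip
\emph{Step 3. Moving the base point.}
Let $x,y\in P$ with $d(x,y)=1$. By \eqref{eqW},
$$
|\W_x\cap\W_y|\ge r^2/\la-3\la>12\la r .
$$
By Step 1, some hyperplane is persistent for both $x$ and $y$. As $P$ is
connected, the parallel set provided by Step 2 is the same for all
$x\in P$; call it $P^*$. Each $I_x$ is cut by a persistent hyperplane, and
hence meets $P^*$. Therefore $d(\phi(x),P^*)\le\la r^2$.
\end{proof}

\begin{corollary}\label{corbij}
The map $P\mapsto P^*$ is a bijection from the parallel sets of $K$ to
those of $K'$, and its inverse is the corresponding map for $\bar\phi$. Two
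parallel sets $P,Q$ are adjacent iff $P^*,Q^*$ are adjacent.
\end{corollary}

\begin{proof}
Parallel sets have exponential growth, whereas a bounded neighborhood of
$B(P,Q)$ has at most quadratic growth. By Lemma~\ref{lembottle}(3), no
parallel set lies in a bounded neighborhood of a different one. Since
$\bar\phi\phi$ and $\phi\bar\phi$ are at bounded distance from the
identity, the maps given by Proposition~\ref{propkey} for $\phi$ and
$\bar\phi$ are therefore mutually inverse.

If $P,Q$ are adjacent, then $\phi(P\cap Q)$ has quadratic growth and lies
in $N_{2R}(B(P^*,Q^*))$. So $B(P^*,Q^*)$ is not a standard geodesic or a
vertex, and $P^*,Q^*$ are adjacent. The converse follows by symmetry.
\end{proof}

\section{Rigidity}\label{secrigid}

\subsection{Recovering vertices}

This is the only place where we use that stars do not separate.

\begin{lemma}\label{lemvertex}
For each $x\in V$, the sets $P_a(x)^*$, $a\in\Ga$, have a common vertex.
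\end{lemma}

\begin{proof}
Write $P_a=P_a(x)$. If the lemma fails, then by (H2) some hyperplane $W$ of
$K'$ separates two of these sets, say $P_a^*$ and $P_b^*$. Write
$P(W)=Q^*$, and let $v$ be the type of $Q$. By Lemma~\ref{lemcut} and
Corollary~\ref{corbij},
$$
S:=\{c\in\Ga: W\text{ cuts }P_c^*\}
=\{c\in\Ga: P_c\text{ is equal or adjacent to }Q\}.
$$
Thus $S\subset\St(v)$ and $a,b\notin S$.

We claim that the vertices outside $S$ span a connected subgraph. The
vertices outside $\St(v)$ do, and every neighbor of $v$ is adjacent to one
of them, since it has valence at least $2$ and there are no triangles. It
remains to check that if $v\notin S$, then $v$ has a neighbor outside $S$.
Otherwise two distinct neighbors $c,c'$ of $v$ lie in $S$. By Helly's
property and \eqref{eqline}, $Q$ meets
$P_c\cap P_{c'}=x\langle v\rangle$. Then $Q=P_v$ and $v\in S$, a
contradiction.

So there is a path $a=c_0,c_1,\dots,c_m=b$ in $\Ga$ avoiding $S$.
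Consecutive sets $P_{c_i}^*$ intersect, by Corollary~\ref{corbij}, and none
of them is cut by $W$. Hence they all lie on the same side of $W$, contrary
to the choice of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain} and Corollary \ref{coriso}}
\mbox{}

\emph{Step 1. Construction of $\psi$.}
Let $\Par(x)$ denote the family of parallel sets containing $x$.
Lemma~\ref{lemvertex} gives $y\in V'$ with $\Par(x)^*\subset\Par(y)$. The
same lemma for $\bar\phi$ gives $x_1\in V$ with
$\Par(y)\subset\Par(x_1)^*$. Then $\Par(x)\subset\Par(x_1)$, so $x_1=x$ by
\eqref{eqpoint}. Hence
$$
\Par(x)^*=\Par(y).
$$
By \eqref{eqpoint} this equation determines each of $x,y$ from the other,
and by symmetry every $y\in V'$ occurs. So $\psi(x)=y$ defines a bijection
$V\to V'$, and $\psi(P)=P^*$ for every parallel set $P$.

The standard flats are the intersections of adjacent parallel sets. The
standard geodesics are the infinite intersections of two distinct
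nonadjacent parallel sets. So Corollary~\ref{corbij} gives (2) and (3).
Also, sending $a$ to the type of $P_a(x)^*$ is an isomorphism
$\Ga\to\Ga'$, which proves Corollary~\ref{coriso}.

\smallskip
\emph{Step 2. The map $\psi$ is at finite distance from $\phi$.}
Let $y=\psi(x)$. For each $a\in\Ga'$, the vertex $\phi(x)$ is within $R$ of
$P_a(y)$, so at most $R$ hyperplanes separate it from $P_a(y)$. Let
$W\in\W(\phi(x),y)$ have label $c$, and choose $a\notin\St(c)$. Then $W$
does not cut $P_a(y)$, so it separates $\phi(x)$ from $P_a(y)$. It follows
that $d(\phi(x),\psi(x))\le|\Ga'|R$.

\smallskip
\emph{Step 3. Uniqueness.}
Let $\psi_1$ be a map as in the last sentence of the theorem. Then
$\theta=\psi^{-1}\psi_1$ moves vertices by at most some constant $M$, and
it sends pairs on a standard geodesic to pairs on a standard geodesic. Fix
$x\in V$, $a\in\Ga$ and $n>2M$. By \eqref{eqstable}, some
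$W\in\W(x,xa^n)$ separates $\theta(x)$ from $\theta(xa^n)$. The standard
geodesic through these two points is cut by $W$, so it lies in
$P(W)=P_a(x)$. Thus $\theta(x)\in P_a(x)$ for all $a$, and $\theta(x)=x$ by
\eqref{eqpoint}.

\smallskip
This proves the theorem with a constant $D$ that also depends on $|\Ga'|$.
The last step removes that dependence.

\smallskip
\emph{Step 4. The bound $d(\phi(x),\psi(x))\le19\la^3$.}
Let $F\subset K$ be a standard flat, now regarded as a Euclidean plane, and
let $F'$ be the standard flat with vertex set $\psi(F\cap V)$. Extend
$\phi|_{F\cap V}$ to a continuous map $f:F\to K'$ as follows. Send each
edge to a $\cat(0)$ geodesic, and fill in each square inside the closed
$\cat(0)$ ball of radius $2\la$ about the image of one of its corners. This
is possible because balls are convex.

Let $\pi:K'\to F'$ be the nearest point projection. By Step 2,
$\pi f:F\to F'$ is a continuous quasi-isometry between Euclidean planes.
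Such a map is a proper homotopy equivalence, so it has degree $\pm1$ and is
onto. Since $\dim K'=2$, the center $o$ of a square of $F'$ has a
neighborhood in $K'$ contained in $F'$. Hence $\pi^{-1}(o)=\{o\}$, and
$o\in f(F)$. So every vertex of $F'$ is within word distance
$2(2\la+1)\le6\la$ of $\phi(F\cap V)$.

Now take two disjoint edges of $\Ga$, which exist because $\Ga$ contains a
cycle of length at least $5$. Given $x\in V$, let $F_1,F_2$ be the
corresponding standard flats through $x$. By the previous paragraph there
are vertices $x_i\in F_i$ with $d(\phi(x_i),\psi(x))\le6\la$. The sets
$\W(x,x_1)$ and $\W(x,x_2)$ have no label in common, so
$\W(x,x_1)\subset\W(x_1,x_2)$. By \eqref{eqqi},
$$
d(x,x_1)\le d(x_1,x_2)\le13\la^2 .
$$
Hence $d(\phi(x),\psi(x))\le13\la^3+6\la\le19\la^3$. \qed

\section{$\F$-rigidity}\label{secF}

The flat space $\F$ has three kinds of vertices: the vertices of $K$
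(\emph{cone} vertices), the standard geodesics (\emph{singular} vertices),
and the standard flats (\emph{flat} vertices). For each vertex $x$ of $K$
and each standard flat $F\ni x$ there is a unit square. Its corners, in
cyclic order, are $x,\ell_1,F,\ell_2$, where $\ell_1,\ell_2$ are the
standard geodesics of $F$ through $x$. Sides with the same endpoints are
identified. This is the modified Deligne complex of $G$, and it is
$\cat(0)$ \cite{charneydavis,davis}.

\begin{proof}[Proof of Theorem \ref{thmF}]
By Theorem~\ref{thmmain}, $\psi$ induces inclusion-preserving bijections on
the three kinds of vertices. It therefore induces an isomorphism of square
complexes $\phi_*:\F\to\F'$, and the bound on Hausdorff distances follows
from part (1) of that theorem.

For uniqueness, suppose that a standard flat $F=x\langle a,b\rangle$ lies
in a bounded neighborhood of a standard flat $F_1$. By \eqref{eqstable},
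for large $n$ some hyperplane in $\W(x,xa^n)$ cuts $F_1$, so
$F_1\subset P_a(x)$. Similarly $F_1\subset P_b(x)$, and so $F_1=F$. The
same holds in $K'$. Thus $\phi_*$ is determined on flat vertices.

A singular vertex $\ell$ is the midpoint of the geodesic joining any two
flat vertices that contain $\ell$. A cone vertex $x$ is the midpoint of the
geodesic joining the flats through $x$ given by two disjoint edges of
$\Ga$. Indeed, in both cases the two directions are at distance at least
$\pi$ in the link, which is bipartite in the first case and is $\Ga$ in the
second. So $\phi_*$ is determined on all vertices. Each square is the
convex hull of its corners, so $\phi_*$ is determined on all of $\F$.
\end{proof}

\end{document}
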